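# Half a derivative: the regularity threshold for boundary stabilisation of one-dimensional waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary stabilisation and observability of one-dimensional waves are known for coefficients with about one derivative, and there are counterexamples in every Hölder class. We show that for typical coefficients the threshold is exactly half a derivative. For α > 1/2, almost every C^α string is exponentially stabilised by a boundary damper and is exactly observable. For α ≤ 1/2, almost every C^α string cannot be exponentially stabilised by any dissipative boundary condition. For port-Hamiltonian systems of any size with measurable density, the Trostorff–Waurick condition (B) forces half a derivative of an explicit impedance matrix. Any higher Sobolev regularity of the impedance gives (B) after an arbitrarily small random change of speed.

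## 1. Introduction

### Setting

On $[0,1]$ consider the port-Hamiltonian system
$$\partial_\tau u=\mathcal Au=P_1(\mathcal Hu)'+P_0\mathcal Hu .$$
All matrices are real and $d\times d$. The matrix $P_1$ is symmetric and invertible, and $P_0$ is skew. The density $\mathcal H(x)$ is measurable, symmetric, bounded and uniformly positive. A linear boundary condition on $((\mathcal Hu)(1),(\mathcal Hu)(0))$ is *dissipative* if it makes $\mathcal A$ generate a contraction semigroup for the energy $\int u^*\mathcal Hu$. The classical damping condition is
$$\operatorname{Re}\langle \mathcal Au,u\rangle\le -c\,|(\mathcal Hu)(x_0)|^2\quad\text{on }\operatorname{dom}\mathcal A,\text{ for one endpoint }x_0. \tag{D}$$

The basic example is the string $\rho w_{\tau\tau}=w_{xx}$, with
$$u=(\rho w_\tau,w_x),\qquad \mathcal H=\operatorname{diag}(1/\rho,1),\qquad P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P_0=0 .$$
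Fixing one end and damping the other gives (D).

Put $K=\mathcal H^{-1}$. Let $\Phi_t(x',x)$ be the transfer matrix of $P_1v'=itKv$ from $x$ to $x'$, and write $\Phi_t(x)=\Phi_t(x,0)$. Trostorff and Waurick [TW] introduced the condition
$$\sup_{t\in\mathbb R}\ \sup_{x\in[0,1]}\|\Phi_t(x)\|<\infty. \tag{B}$$
They include $P_0$ in the equation, but this does not affect (B) [TW, Prop. 6.1].

### Known results

- Condition (D) implies exponential stability if $\mathcal H$ is Lipschitz [VZGM] or of bounded variation [Sm]. For strings see [CoZ].
- Conditions (B) and (D) together imply exponential stability [TW, Thm. 5.1]. Under (B), exponential stability and decay rates are characterised by a family of matrices [TW, ASVW].
- Condition (B) holds if $\mathcal H$ has bounded variation or preserves the positive spectral subspace of $P_1$ [TW]. Problem 1.5 of [TW] asks for which densities it holds.
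- Kuettler and Waurick [KW] recently showed that (B) is not necessary. They characterised exponential stability without it, through another uniform-in-$t$ bound involving $\Phi_t$.
- Fanelli and Zuazua [FZ] proved exact observability for strings in the Zygmund class. Castro and Zuazua [CaZ] showed that it can fail for Hölder densities.
- The corresponding counterexamples for time-dependent speeds go back to [CDS]. Such behaviour is generic in the sense of Baire [GG].

These results place the regularity threshold at one derivative. We show that the counterexamples above exponent $1/2$ are exceptional, and that at and below $1/2$ failure is the rule.

### New results

"Almost every" has its usual infinite-dimensional meaning, *prevalence* [HSY]. A property holds for almost every element of a Banach space if it holds on a Borel set $E$, and some compactly supported probability measure $\mu$ satisfies $\mu\{\xi:f+\xi\in E\}=1$ for **every** $f$. Prevalent sets are dense and are closed under countable intersections. We parametrise $C^\alpha$ densities by $\log\rho$ or $\log\mathcal H$.

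**Theorem A (strings).** *Let $0<\alpha<1$.*

*(a) If $\alpha>1/2$, almost every $C^\alpha$ density $\rho$ satisfies (B). Hence every dissipative boundary condition with (D) gives exponential stability. Moreover, for every $T>2\int_0^1\sqrt\rho$, the solutions with both ends fixed satisfy*
$$\int_0^T|w_x(1,\tau)|^2d\tau\asymp\int_0^1(\rho|w_\tau|^2+|w_x|^2)\,dx .$$

*(b) If $\alpha\le1/2$, then for almost every $C^\alpha$ density no dissipative boundary condition gives exponential stability. In particular (B) fails.*

*(c) If $\alpha<1/2$, then for almost every $C^\alpha$ density no dissipative boundary condition gives $\|e^{\tau\mathcal A}(1-\mathcal A)^{-1}\|=O(\tau^{-\epsilon})$ with $\epsilon>0$.*

For systems, the relevant part of $\mathcal H$ is the **impedance**
$$Z=\mathcal H^{-1/2}\,\big|\mathcal H^{1/2}P_1\mathcal H^{1/2}\big|\,\mathcal H^{-1/2}=P_1\operatorname{sgn}(P_1^{-1}K),$$
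where the bars denote the matrix absolute value. It is unchanged when $\mathcal H$ is multiplied by a positive scalar function, that is, by a change of speed. For the string, $Z=\operatorname{diag}(\rho^{1/2},\rho^{-1/2})$. In the rough examples of [TW], $Z$ is constant. For continuous $Z$ put
$$D_t(x,x')=\log\big\|Z(x')^{1/2}\Phi_t(x',x)Z(x)^{-1/2}\big\| .$$

Let $\psi$ equal $1$ on $[0,1]$, vanish outside $(-1,2)$, and be linear in between. Set $\psi_{jk}(x)=\psi(2^jx-k)$. With $\theta_{jk}$ independent and uniform on $[-1,1]$, define
$$\xi=\sum_{j\ge0}a_j\sum_{0\le k<2^j}\theta_{jk}\psi_{jk}. \tag{1}$$
Level $j$ has supremum $O(a_j)$ and Lipschitz constant $O(2^ja_j)$. Hence $\|\xi\|_{C^\alpha}\le C_\alpha\sup_j2^{j\alpha}a_j$ for every realisation. If $2^{j\alpha}a_j\to0$, the law of $\xi$ has compact support in $C^\alpha$.

**Theorem B (sufficiency, any $d$).** *Let $a_j=\varepsilon2^{-\beta j}$ with $0<\varepsilon\le1$ and $0<\beta<1$. Let $\mathcal H$ be a measurable density such that either*

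- *$Z\in C^\alpha$ with $\alpha<1$ and $\gamma:=\alpha-\frac12>0$, or*
- *$Z\in H^\sigma$ with $\sigma<1$ and $\gamma:=\sigma-\frac12-\frac\beta2>0$.*

*Then almost surely $e^{-\xi}\mathcal H$ satisfies (B), and in fact*
$$\sup_{x,x'}D_t(x,x')=O(t^{-\gamma}\log t)\qquad(t\to\infty). \tag{2}$$
*In particular, for $\alpha>1/2$ almost every $C^\alpha$ density $\mathcal H$ satisfies (B).*

Let $\omega(Z,h)=\sup_{0<\eta\le h}\|Z(\cdot+\eta)-Z\|_{L^2(0,1-\eta)}$.

**Theorem C (necessity, any $d$).** *For every measurable density, uniformly in $s\ge1$,*
$$1+\int_{\mathbb R}\frac{s\,\log\|\Phi_t(1)\|}{s^2+t^2}\,dt\ \asymp\ 1+s\,\omega(Z,1/s)^2. \tag{3}$$
*Hence (B) implies $\omega(Z,h)=O(h^{1/2})$, that is, $Z\in B^{1/2}_{2,\infty}$. If $P_1$ is indefinite and $\alpha<1/2$, almost every $C^\alpha$ density violates (B).*

Theorems B and C determine the critical regularity in Problem 1.5 of [TW]. If $Z\notin B^{1/2}_{2,\infty}$, no change of speed gives (B). If $Z\in H^\sigma$ for some $\sigma>1/2$, an arbitrarily small random one does.

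Condition (B) for the string is also, after a Fourier transform, the energy estimate for a wave equation with time-dependent speed. Theorem A therefore gives the following counterpart to [CDS, GG].

**Corollary D.** *Consider $\partial_\tau^2w=\rho(\tau)\Delta w$ on $[0,1]\times\mathbb R^n$, with energy $E(\tau)=\|\partial_\tau w\|_2^2+\|\nabla w\|_2^2$. The estimate $\sup_\tau E(\tau)\le CE(0)$ holds for almost every $\rho\in C^\alpha$ if $\alpha>1/2$. It fails for almost every $\rho\in C^\alpha$ if $\alpha\le1/2$.*

We do not characterise (B) for each individual density. For $d>2$ our negative result concerns (B) and not stability itself.

### Method

At frequency $t$, each of about $t$ wavelengths reflects an amplitude $t^{-\alpha}$. Coherent reflections add up to $t^{1-\alpha}$ and incoherent ones to $t^{1/2-\alpha}$. The difficulty is to control all frequencies at once, over an arbitrary background.

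Section 2 proves a local sum rule. For $d=2$ it is a close relative of the Szegő theorems of Bessonov and Denisov [BD1, BD2], which suggested it. Section 3 combines the sum rule with spectral averaging and the John–Nirenberg stopping argument for processes (compare [Lê]). Section 4 proves instability. It uses Schenker's idea [Sc] that fluctuations of a logarithm force decay of moments.

## 2. A local sum rule

A constant real substitution $v=G\tilde v$ replaces $P_1,K,Z$ by $G^*P_1G,\ G^*KG,\ G^*ZG$ and preserves $D_t$. So we may assume $P_1=J=\operatorname{diag}(1_p,-1_q)$. If $pq=0$, then $Z=1$ and $\Phi_t$ is unitary, so Theorems B and C are trivial. Assume $p,q\ge1$.

From now on $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm. Constants in Proposition 1 and Lemma 2 depend only on $d$ and the bounds for $K$.

Let $\Psi_z$ be the transfer matrix of $v'=zJKv$, so that $\Psi_{it}=\Phi_t$. Matrix solutions satisfy
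$$(X^*JX)'=2\operatorname{Re}z\;X^*KX. \tag{4}$$
In particular $\Phi_t$ is $J$-unitary: $\Phi_t^*J\Phi_t=J$.

### Linear algebra

Let $\mathfrak p$ be the space of real symmetric matrices anticommuting with $J$. For $S\in\mathfrak p$ the matrix $e^S$ is $J$-unitary. From $JZ=\operatorname{sgn}(JK)$ we get $ZJZ=J$ and $ZJK=KJZ$. Therefore
$$\log Z\in\mathfrak p,\qquad Z^{-1/2}KZ^{-1/2}=\operatorname{diag}(k_+,k_-). \tag{5}$$
Put $\lambda(x)=\operatorname{tr}k_+(x)$.

The polar decomposition of a $J$-unitary matrix is $U=Ve^P$, with $V$ block diagonal and unitary, and $P$ Hermitian and block off-diagonal. So $D=\log\|U\|$ equals $\log\|U^{-1}\|$, and
$$\log\cosh D\le\log|\det U_{11}|\le p\log\cosh D. \tag{6}$$

The $p$-dimensional subspaces on which $J$ is positive are the ranges of $X_r=\binom1r$ with $\|r\|<1$. The $J$-unitary matrices act on this ball by Möbius maps. These are smooth on the closed ball, so a bounded set of $J$-unitaries acts by uniformly bi-Lipschitz maps.

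Let $\zeta(x)$ be the coordinate of $Z^{-1/2}\operatorname{ran}X_0$, the positive spectral subspace of $JK(x)$. Then $Z^{-1}=2X_\zeta(X_\zeta^*JX_\zeta)^{-1}X_\zeta^*-J$. Thus $Z$ and $\zeta$ are Lipschitz functions of each other on the compact sets in which they lie. Put
$$F(x,r)=\operatorname{tr}\big[(X_r^*JX_r)^{-1}X_r^*K(x)X_r\big].$$
This depends only on the range of $X_r$. In the coordinates (5) we have $\zeta=0$ and $F=\operatorname{tr}[(1-r^*r)^{-1}(k_++r^*k_-r)]$. Consequently
$$F(x,r)-\lambda(x)\ge c|r-\zeta(x)|^2 . \tag{7}$$
The reverse inequality, with another constant, holds for $r$ in any fixed compact subset of the open ball.

### The sum rule

**Proposition 1.** *Let $I=[a,b]\subset[0,1]$ and $S\in H^1(I;\mathfrak p)$ with $\|S\|_\infty\le\|\log Z\|_\infty$. Let $A(z)$ be the upper left block of $e^{S(b)/2}\Psi_z(b,a)e^{-S(a)/2}$. For $s>0$,*
$$c\,s\,\omega_I(Z,1/s)^2\le\frac1\pi\int_{\mathbb R}\frac{s\log|\det A(it)|}{s^2+t^2}dt\le C\Big(s\|S-\log Z\|_{L^2(I)}^2+\frac1s\|S'\|_{L^2(I)}^2\Big),$$
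*where $\omega_I$ is the $L^2$ modulus of continuity on $I$.*

*Proof.* Let $X(x)=\Psi_z(x,a)e^{-S(a)/2}X_0$. For $\operatorname{Re}z\ge0$, (4) gives $X^*JX\ge1$ on $I$. Also $A^*A\ge (X^*JX)(b)$. So $\phi(z)=\log|\det A(z)|$ is nonnegative on the closed right half-plane and harmonic in a neighbourhood of it. Put $\ell=\int_I\lambda$. We estimate $\phi(s)-s\ell$ for $z=s>0$.

We use the Riccati equation: if $(X_rY)'=\Gamma X_rY$ with $Y$ invertible, then
$$Y'=(\Gamma_{11}+\Gamma_{12}r)Y,\qquad r'=\Gamma_{21}+\Gamma_{22}r-r\Gamma_{11}-r\Gamma_{12}r. \tag{8}$$

*Lower bound.* Let $r(x)$ be the coordinate of $\operatorname{ran}X(x)$. By (4), $(\log\det X^*JX)'=2sF(x,r)$. Integrating and using (7),
$$\phi(s)-s\ell\ge cs\|r-\zeta\|_2^2 .$$
For $\Gamma=sJK$, the right side of the equation for $r$ vanishes at $r=\zeta(x)$, because that subspace is invariant. Hence $|r'|\le Cs|r-\zeta|$, and
$$\omega_I(\zeta,1/s)\le2\|r-\zeta\|_2+s^{-1}\|r'\|_2\le C\|r-\zeta\|_2 .$$
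Thus $\phi(s)-s\ell\ge cs\,\omega_I(Z,1/s)^2$.

*Upper bound.* Let $G=e^{S/2}$ and $\tilde K=G^{-1}KG^{-1}$. Write $GX=X_{\tilde r}Y$. Then (8) holds with
$$\Gamma=sJ\tilde K+G'G^{-1},\qquad \tilde r(a)=0,\quad Y(a)=1,\quad Y(b)=A(s).$$
The diagonal blocks of $G'G^{-1}$ are skew, because $G$ is $J$-unitary. By (5), the off-diagonal blocks of $\Gamma$ are $O(f)$, where $f=s|S-\log Z|+|S'|$. Since $\|\tilde r\|<1$,
$$(|\tilde r|^2)'\le-cs|\tilde r|^2+Cf|\tilde r| .$$
Integration gives $\|\tilde r\|_2\le C\|f\|_2/s$.

The number $\operatorname{tr}\tilde K_{11}$ is the value of $F$ at the subspace $e^{-S/2}\operatorname{ran}X_0$. By the reverse of (7) it is at most $\lambda+C|S-\log Z|^2$. Therefore
$$\phi(s)=s\int_I\operatorname{tr}\tilde K_{11}+\operatorname{Re}\int_I\operatorname{tr}(\Gamma_{12}\tilde r)\le s\ell+C\|f\|_2^2/s .$$

*Conclusion.* By the Herglotz representation, $\phi(s)$ equals $\ell's$ plus the Poisson integral in the statement, where $\ell'=\lim_{s\to\infty}\phi(s)/s$. The two bounds give
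$$\ell\le\ell'\le\ell+C\|S-\log Z\|_2^2 .$$
The function $\phi$ depends on $S$ only through $S(a)$ and $S(b)$. Keeping these fixed, we can make $\|S-\log Z\|_2$ arbitrarily small. So $\ell'=\ell$. ∎

For $s|I|\ge1$, divide $I$ into $\lceil s|I|\rceil$ equal cells $e$ and put $V_s(I)=\sum_e(\operatorname{osc}_eZ)^2$.

**Lemma 2.** *Let $Z$ be continuous and $I=[a,b]$. Then $D_t$ is a pseudometric on $[0,1]$, and*
$$D_t(a,b)\le C(1+|t||I|)\operatorname{osc}_IZ, \tag{9}$$
$$\frac1s\int_0^s\log\cosh D_t(a,b)\,dt\le CV_s(I)\qquad(s|I|\ge1). \tag{10}$$

*Proof.* The matrices defining $D_t$ are $J$-unitary and multiply along adjacent intervals. This gives the first claim.

Since $Z(x)JK(x)$ is symmetric, solutions of $v'=itJKv$ satisfy
$$(v^*Z(a)v)'=2\operatorname{Re}\big[it\,v^*(Z(a)-Z(x))JKv\big].$$
Gronwall's inequality, followed by replacing $Z(a)$ by $Z(b)$ at $x=b$, gives (9).

For (10), let $S$ interpolate $\log Z$ linearly on each cell. Apply (6) and the upper bound of Proposition 1. ∎

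We will use the bounds
$$V_s(I)\le C|I|s^{1-2\alpha}\quad(Z\in C^\alpha),\qquad V_s(I)\le Cs^{1-2\sigma}\quad(Z\in H^\sigma,\ \tfrac12<\sigma<1). \tag{11}$$
The second follows by summing the scaled Sobolev inequality $(\operatorname{osc}_eZ)^2\le C|e|^{2\sigma-1}[Z]_{H^\sigma(e)}^2$, where $[\,\cdot\,]$ is the Gagliardo seminorm.

### Proof of Theorem C

Take $I=[0,1]$. Extend $\log Z$ by reflection and let $S$ be its moving average at scale $1/s$. Then
$$\|S-\log Z\|_2+s^{-1}\|S'\|_2\le C\omega(Z,1/s).$$
By (6), $1+\log|\det A(it)|\asymp1+\log\|\Phi_t(1)\|$, uniformly in $s$ and $t$. Proposition 1 now gives (3). Under (B) the left side of (3) is bounded, so $\omega(Z,h)=O(h^{1/2})$.

For the last assertion fix $\alpha<\beta<1/2$. Add to $L=\log\mathcal H$ the series (1), with $a_j=2^{-\beta j}$ and with $\theta_{jk}$ now uniform in the unit cube of symmetric matrices.

The smooth map $L\mapsto Z$ has nowhere vanishing differential. Indeed, for $0\ne S\in\mathfrak p$, replacing $K$ by $e^{\eta S}Ke^{\eta S}$ replaces $Z$ by $e^{\eta S}Ze^{\eta S}$, and $SZ+ZS\neq0$.

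Let $h=2^{1-j}$ and $x\le1-h$. Some $\psi_{jk}$ equals $1$ at $x+h$ and $0$ at $x$. Condition on all other coefficients. For large $j$, some entry of $Z(x+h)$ has a partial derivative in $\theta_{jk}$ of size at least $ca_j$ on the whole cube. Hence, for fixed $R$ and uniformly in $x$,
$$\mathbb P\big(|Z(x+h)-Z(x)|\le Rh^{1/2}\big)\le CRh^{1/2}/a_j\longrightarrow0 .$$
If $\omega(Z,h)\le Rh^{1/2}/2$ and $h\le1/4$, this event occurs for a set of $x$ of measure at least $1/2$. By Markov's inequality the probability of that tends to $0$. So almost surely $\omega(Z,h)$ is not $O(h^{1/2})$, and (B) fails. ∎

## 3. Above one half

We prove (2) for two models at once:

- (I) the density $e^{-\xi}\mathcal H$ of Theorem B;
- (II) the string with density $e^{2\xi}\rho$, where $\rho\in C^\alpha$, $\frac12<\alpha<\beta<1$, $a_j=2^{-\beta j}$ and $\gamma=\alpha-\frac12$.

In both models the constants in (9)–(11) are uniform over all realisations. Both also have the following property.

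> **Scaling.** Adding a constant $\vartheta$ to $\xi$ on $[a,b]$ changes $D_t(a,b)$ into $D_{te^\vartheta}(a,b)$.

This is clear for (I). For a string, write $v=(iy_1,y_2)$. The equation becomes the real system
$$y'=tB_\rho y,\qquad B_\rho=\begin{pmatrix}0&1\\-\rho&0\end{pmatrix}. \tag{12}$$
With $k=t\sqrt\rho$ we have $y_1''+k^2y_1=0$ and $t\,v^*Zv=k|y_1|^2+k^{-1}|y_1'|^2$. So $D_t$ depends only on the function $k$, which proves scaling for (II).

Fix $t\ge2$ and choose $n$ with $2^n\le t<2^{n+1}$. Let $x_i=i2^{-n}$. Let $\mathcal F_i$ be generated by the $\theta_{jk}$ with $(k-1)2^{-j}<x_i$. Then $\xi|_{[0,x_i]}$ is $\mathcal F_i$-measurable.

**Step 1: a conditional mean.** We claim that, with $\eta=Ct^{-\gamma}$,
$$D_t(x_i,x)\le\eta\quad(x_i\le x\le x_{i+1}),\qquad \mathbb E[D_t(x_i,1)\mid\mathcal F_i]\le\eta. \tag{13}$$
The first bound follows from (9).

Call a dyadic interval $Q\subset[0,1]$ *good* if $|Q|\ge2^{-n}$ and $\min Q\ge x_i+|Q|$. The maximal good intervals tile $[x_{i+1},1]$. The parent of a maximal one is not good, so $\min Q<x_i+3|Q|$. Hence there are at most two maximal good intervals of each length.

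Let $Q=[k2^{-j},(k+1)2^{-j}]$ be good, and write $D_t(Q)$ for the distance between its endpoints. Then $\psi_{jk}=1$ on $Q$, and $\theta_{jk}$ is not among the generators of $\mathcal F_i$. Condition on all other coefficients, and let $D^0$ refer to $\theta_{jk}=0$. By scaling and (10),
$$\mathbb E_{\theta_{jk}}\log\cosh D_t(Q)=\frac12\int_{-1}^1\log\cosh D^0_{te^{a_j\theta}}(Q)\,d\theta\le\frac{C}{a_jt}\int_0^{3t}\log\cosh D^0_{t'}(Q)\,dt'\le\mu_j .$$
By (11) we may take
$$\mu_j=C2^{-(1-\beta)j}t^{-2\gamma}\ \text{ (Hölder case)},\qquad \mu_j=C2^{-\beta(n-j)}t^{-2\gamma}\ \text{ (Sobolev case)}.$$
Since $D\le C(\sqrt{\log\cosh D}+\log\cosh D)$, Jensen's inequality gives $\mathbb E[D_t(Q)\mid\mathcal F_i]\le C(\sqrt{\mu_j}+\mu_j)$. Summing these geometric series over $0\le j\le n$ proves (13).

**Step 2: an exponential tail.** Define stopping times by $i_0=0$ and
$$i_{m+1}=\min\{i>i_m:\ D_t(x_{i_m},x_i)\ge4\eta\},\qquad\min\emptyset=\infty .$$
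The second bound in (13) also holds at stopping times. Put $i^*=\min(i_{m+1},2^n)$. On $\{i_m<\infty\}$,
$$\mathbb E[D_t(x_{i_m},x_{i^*})\mid\mathcal F_{i_m}]\le\mathbb E[D_t(x_{i_m},1)+D_t(x_{i^*},1)\mid\mathcal F_{i_m}]\le2\eta .$$
So $\mathbb P(i_{m+1}<\infty\mid\mathcal F_{i_m})\le1/2$. From one stopping time to the next, $D_t$ stays at most $5\eta$. Therefore
$$\mathbb P\Big(\sup_xD_t(0,x)>5m\eta\Big)\le2^{-m}.$$

**Step 3: all frequencies.** Apply this at $t_k=\sqrt k$ with $m=\lceil2\log_2k\rceil$. By Borel–Cantelli, (2) holds almost surely along $(t_k)$. In particular the matrices $\Phi_{t_k}(x)^{\pm1}$ are uniformly bounded.

For $t_k\le t\le t_{k+1}$, the matrix $R=\Phi_{t_k}^{-1}\Phi_t$ solves
$$R'=i(t-t_k)\Phi_{t_k}^{-1}JK\Phi_{t_k}R,\qquad R(0)=1 .$$
Thus $R=1+O(1/t)$, and (2) holds for all large $t$. Bounded $t$ are covered by Gronwall's inequality, and $\Phi_{-t}=\overline{\Phi_t}$. So (B) holds.

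For prevalence take $\alpha<\beta<1$ and note that $e^{-\xi}e^L=e^{L-\xi1}$. The sets involved are Borel, because $D_t$ is jointly continuous in $t$, the endpoints and the coefficient. This proves Theorem B. Model (II) gives (B) and (2) for almost every $C^\alpha$ string, and stability follows from [TW, Thm. 5.1].

**Observability.** Let $\rho$ satisfy (2). Let $y$ solve (12) with $y(0)=(0,1)$, and write $Z^{1/2}y=R(\sin\varphi,\cos\varphi)$. With dots denoting $\partial_t$, we have $(\dot y_1y_2-y_1\dot y_2)'=\rho y_1^2+y_2^2$. Hence, by (2),
$$\dot\varphi(1)=\int_0^1\sqrt{\rho(x)}\,\frac{R(x)^2}{R(1)^2}\,dx\longrightarrow\ell:=\int_0^1\sqrt\rho\qquad(t\to\infty).$$
The Dirichlet eigenfrequencies $t_n>0$ are given by $\varphi(1)\in\pi\mathbb Z$. So $t_{n+1}-t_n\to\pi/\ell$.

The modes $(w_\tau,w_x)=e^{\pm it_n\tau}(\pm iy_1,y_2)$ form an orthogonal basis of the energy space. By (B), their energies and their traces $|y_2(1)|$ are bounded above and below.

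The Ingham–Haraux theorem [KL, Ch. 4] says the following. If a strictly increasing sequence $(\mu_n)_{n\in\mathbb Z}$ has gaps tending to $\pi/\ell$, and $T>2\ell$, then $\int_0^T|\sum c_ne^{i\mu_n\tau}|^2d\tau\asymp\sum|c_n|^2$. Applying it to $(\pm t_n)$ completes the proof of Theorem A(a). ∎

## 4. At and below one half

For a string define
$$\nu_\rho(t)=\inf\Big\{\frac{\|y'-tB_\rho y\|_2}{\|y\|_2}:\ 0\ne y\in H^1_0(0,1;\mathbb C^2)\Big\}.$$
This is jointly continuous in $t$ and $\rho\in L^\infty$, and
$$|\nu_\rho(t)-\nu_{\tilde\rho}(t)|\le|t|\,\|\rho-\tilde\rho\|_\infty. \tag{14}$$
For $y\in H_0^1$, the state $\mathcal H^{-1}(iy_1,y_2)$ satisfies every boundary condition. So in all cases $\|(it-\mathcal A)^{-1}\|\ge c/\nu_\rho(t)$.

Exponential stability implies that the resolvent is bounded on $i\mathbb R$. The decay in Theorem A(c) implies that it exists and is polynomially bounded there [BaD, Prop. 1.3]. So for (b) it suffices to show $\inf_t\nu_\rho(t)=0$. For (c) it suffices to show that $\nu_\rho$ has no polynomial lower bound.

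### 4.1 Fluctuations of the amplitude

Fix a level $j$ and put $h=2^{-j}$. Divide $[0,1]$ into *blocks* $[9(l-1)h,9lh]$ and a shorter remainder. Each block contains the supports of three functions $\psi_{jk}$ with $k\equiv1\pmod3$, and these supports have disjoint interiors. Call these $k$ *active*. Consider
$$\rho=\rho_*\exp\Big(2\delta\sum_{k\text{ active}}\theta_{jk}\psi_{jk}\Big),$$
where $\rho_*$ is deterministic and $|\log\rho_*|\le\Lambda$.

Let $b_0<\dots<b_n$ be the endpoints of $n$ consecutive blocks. Let $y$ be a real solution of (12) such that $y(b_0)$ is a unit vector independent of the $\theta_{jk}$. Put
$$e_l=\frac{y(b_l)}{|y(b_l)|},\qquad\Delta_l=\log\frac{|y(b_l)|}{|y(b_{l-1})|},\qquad\mathcal G_l=\sigma(e_0,\dots,e_l),\qquad\mathcal G=\mathcal G_n .$$
Let $M(x',x)\in SL_2(\mathbb R)$ be the transfer matrix of (12).

**Lemma 3.** *There are $\kappa\in(0,\frac12)$ and $\delta_0,c,C>0$, depending only on $\Lambda$, such that the following holds for $\kappa\le th\le2\kappa$ and $0<\delta\le\delta_0$. Given $\mathcal G$, the $\Delta_l$ are independent. The variance $W_l=\operatorname{Var}(\Delta_l\mid\mathcal G)$ is $\mathcal G_l$-measurable, and*
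$$|\Delta_l|\le C,\qquad|\Delta_l-\mathbb E[\Delta_l\mid\mathcal G]|\le C\delta,\qquad\mathbb E[W_l\mid\mathcal G_{l-1}]\ge c\delta^2. \tag{15}$$
*Moreover,*
$$\mathbb E\,\|M(b_n,b_0)\|^{-1}\le e^{-cn\delta^2}. \tag{16}$$

*Proof.* The blocks are independent, so the law of $(e_l,\Delta_l)$ given the past depends only on $e_{l-1}$. Disintegrate each of these kernels over $e_l$. This shows that the $\Delta_l$ are independent given $\mathcal G$, with laws depending only on $(e_{l-1},e_l)$.

Fix $e_{l-1}$ and rescale the block to $[0,9]$. The equation becomes $y'=kB_\rho y$ with $k=th$, and we normalise $|y(0)|=1$. For small $\kappa$ the transfer matrices in the block are $1+O(\kappa)$, and
$$y_1(x)=y_1(0)+ky_2(0)x+O(\kappa^2),\qquad M(x',x)_{12}\ge k(x'-x)/2\quad(x<x').$$
By the first formula, $\int|y_1|\ge c\kappa$ over every unit interval. By the second, $y_1$ has at most one zero. Fix such a $\kappa$.

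Number the three bumps $\psi_1,\psi_2,\psi_3$ from left to right, with parameters $\epsilon_i=\delta\theta_i$. Variation of constants gives
$$\partial_{\epsilon_i}y(9)=-2k\int(\rho\psi_iy_1)(x)\,M(9,x)\binom01dx .$$
So for $i<i'$,
$$\det\big(\partial_{\epsilon_i}y(9),\partial_{\epsilon_{i'}}y(9)\big)=4k^2\iint(\rho\psi_iy_1)(x)\,(\rho\psi_{i'}y_1)(x')\,M(x',x)_{12}\,dx\,dx'.$$
At $\epsilon=0$, choose two bumps whose open supports contain no zero of $y_1$. The integrand then has constant sign. Restricting it to the two unit intervals where the bumps equal $1$ gives $|\det|\ge c$.

The first and second $\epsilon$-derivatives of $y(9)$ are uniformly bounded. So for $\delta\le\delta_0$ and each value of the third parameter, the map $(\epsilon_i,\epsilon_{i'})\mapsto y(9)$ is injective on $[-\delta,\delta]^2$, with Jacobian at least $c/2$ in modulus.

Pass to polar coordinates. Given $e_{l-1}$, the pair $(e_l,\Delta_l)$ has density at most $C\delta^{-2}$. It lies in the product of an arc and an interval, each of length $C\delta$. For any measurable function $\chi$ and any $\eta>0$, it follows that
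$$\mathbb P\big(|\Delta_l-\chi(e_l)|\le\eta\delta\mid e_{l-1}\big)\le C\eta .$$
Taking $\eta$ small and $\chi$ the conditional mean proves (15).

For (16), take $e_0$ uniform on the circle. Since $|\Delta_l|\le C$, we have $\operatorname{Var}(e^{-\Delta_l}\mid\mathcal G)\ge cW_l$. Therefore
$$\mathbb E[e^{-\Delta_l}\mid\mathcal G]^2\le(1-cW_l)\,\mathbb E[e^{-2\Delta_l}\mid\mathcal G].$$
Multiply over $l$ and apply Cauchy–Schwarz. With $M=M(b_n,b_0)$,
$$\big(\mathbb E|Me_0|^{-1}\big)^2\le\mathbb E|Me_0|^{-2}\cdot\mathbb E\prod_l(1-cW_l).$$
The first factor equals $1$, because $M$ preserves area. The second is at most $(1-c\delta^2)^n$, by (15) and successive conditioning. Finally $\|M\|^{-1}\le|Me_0|^{-1}$. ∎

### 4.2 The case α < 1/2

The next lemma is deterministic. It says that two opaque halves must trap waves between them.

**Lemma 4.** *Let $N_L(t)=\|M(\frac12,0)\|$ and $N_R(t)=\|M(1,\frac12)\|$. For every density $\rho$,*
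$$\int_4^\infty\max\Big(1,\frac t{\nu_\rho(t)}\Big)^4\big(N_L(t)^{-2}+N_R(t)^{-2}\big)\,dt=\infty .$$

*Proof.* Use the coordinates of Section 2, with $p=q=1$. Let $X_L,X_R$ solve $v'=zJKv$ with $X_L(0)=(1,0)$ and $X_R(1)=(0,1)$. Write
$$X_L(\tfrac12)=A_L(1,r_L),\qquad X_R(\tfrac12)=A_R(r_R,1).$$
By (4), each pair satisfies $|A|^2(1-|r|^2)\ge1$ for $\operatorname{Re}z\ge0$. Equality holds for $z=it$, and there $|A_L|\asymp N_L$ and $|A_R|\asymp N_R$ by (6). Put $g=r_Lr_R$. The function
$$P=\operatorname{Re}\frac{1+g}{1-g}=\frac{1-|g|^2}{|1-g|^2}$$
is positive and harmonic near the closed right half-plane.

For $z=s>0$, let $m(x)=X_L^*JX_L/|(X_L)_1|^2$. By (4), $m'\ge s(c-Cm)$, and $m(0)=1$. So $1-|r_L|^2=m(\frac12)$ is bounded below uniformly in $s$. Hence $P(s)\asymp1$. The Herglotz representation of $P$ therefore has no linear term, and $\int_{\mathbb R}P(it)\,dt\ge\pi sP(s)$ for all $s$. Since $P(it)$ is even and continuous,
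$$\int_4^\infty P(it)\,dt=\infty. \tag{17}$$

Now let $z=it$ with $t\ge4$. Set $v=X_L/A_L$ on $[0,\frac12]$ and $v=r_LX_R/A_R$ on $(\frac12,1]$. Its boundary values and its jump at $\frac12$ are bounded by
$$\epsilon=|A_L|^{-1}+|A_R|^{-1}+|1-g| .$$
Since $|v(\frac12)|\ge1$, Gronwall's inequality gives $\|v\|_2\ge ct^{-1/2}$.

Remove the boundary values and the jump by subtracting three linear ramps of width $1/t$. This changes $v$ by $O(\epsilon t^{-1/2})$ in $L^2$, and creates an error $O(\epsilon t^{1/2})$ in the equation. So either $\epsilon\ge c$ or $\nu_\rho(t)\le Ct\epsilon$. In both cases $\epsilon\ge c\min(1,\nu_\rho(t)/t)$.

Each of $|A_L|^{-2}$ and $|A_R|^{-2}$ is at most $1-|g|^2\le2|1-g|$. Hence $\epsilon^2\le C|1-g|$. Also $1-|g|^2\le|A_L|^{-2}+|A_R|^{-2}$. Thus
$$P(it)\le C\epsilon^{-4}(N_L^{-2}+N_R^{-2}),$$
and (17) proves the lemma. ∎

Fix $\alpha<\beta<\frac12$ and $a_j=2^{-\beta j}$. Let $\rho=e^{2\xi}\rho_0$, with $\rho_0$ any density. For large $t$ choose $j$ with $\kappa\le t2^{-j}<2\kappa$. Condition on all coefficients except the active ones at level $j$.

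Apply (16) to the blocks in each half, with $n\asymp t$ and $\delta=a_j\asymp t^{-\beta}$. The leftover intervals have bounded transfer matrices, and $N_L,N_R\ge1$. So
$$\mathbb E\big(N_L^{-2}+N_R^{-2}\big)\le Ce^{-ct^{1-2\beta}} .$$
For $0<\gamma<1-2\beta$, Fubini's theorem shows that almost surely
$$\int_4^\infty e^{5t^\gamma}(N_L^{-2}+N_R^{-2})\,dt<\infty .$$
By Lemma 4, $\inf_{t\ge4}e^{t^\gamma}\nu_\rho(t)=0$ almost surely. This proves Theorem A(c), and Theorem A(b) for $\alpha<1/2$.

### 4.3 The case α = 1/2

**Lemma 5.** *For every $N\ge1$ there are $p_N>0$ and $j_N$ with the following property. If $j\ge j_N$ and $\|\log\rho_0\|_{C^{1/2}}\le N$, then*
$$\rho=\rho_0\exp\Big(2N^{-1}2^{-j/2}\sum_k\theta_{jk}\psi_{jk}\Big)\quad\text{satisfies}\quad\mathbb P\Big(\min_{0\le t\le2^j}\nu_\rho(t)\le\frac1N\Big)\ge p_N .$$

*Proof.* Constants may depend on $N$, but not on $j$ or $\rho_0$. Freeze the inactive coefficients. We use Lemma 3 with all blocks, a fixed unit vector $y(0)$, and $\delta=2^{-j/2}/N$. Thus $n\delta^2\asymp1$.

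*Choice of frequency.* All realisations of $\log\rho$ are uniformly bounded in $C^{1/2}$. By (9)–(11), the average of $D_t(x,x')$ over $t\in[\kappa2^j,2\kappa2^j]$ is at most $C$, for all $x,x'$. By Fubini's theorem we can fix $t$ in this range with
$$\mathbb E\iint D_t(x,x')\,dx\,dx'\le C .$$
Let $I_1,I_2,I_3$ be the thirds of $[0,1]$, and let $m_i$ be the mean of $\log|y|$ over $I_i$. Then
$$\mathbb E|m_2-m_1|+\mathbb E|m_2-m_3|\le C. \tag{18}$$

*A test function.* Let $\chi$ vanish at $0$ and $1$ and equal $1$ on $I_2$. On each of $I_1$ and $I_3$, take $\chi'$ proportional to $|y|^{-2}$. Jensen's inequality gives
$$\int_{I_i}|\chi'y|^2=\Big(\int_{I_i}|y|^{-2}\Big)^{-1}\le3e^{2m_i}\quad(i=1,3),\qquad\|\chi y\|_2^2\ge\tfrac13e^{2m_2}.$$
Testing with $\chi y$ yields
$$\nu_\rho(t)^2\le9\big(e^{-2(m_2-m_1)}+e^{-2(m_2-m_3)}\big). \tag{19}$$

*Fluctuations.* We have $\log|y(x)|=\sum_{b_l\le x}\Delta_l+O(1)$. Let $f(x)=\max(0,\min(3x,2-3x))$. Then $m_2-m_i=Y_i+O(1)$ for $i=1,3$, where
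$$Y_1=\sum_lf(b_l)\Delta_l,\qquad Y_3=-\sum_lf(1-b_l)\Delta_l .$$
Indices with $b_l\in I_1$ contribute only to $Y_1$, and those with $b_l\in I_3$ only to $Y_3$. The conditional variances of these two contributions are
$$\Sigma_1=\sum_{b_l\in I_1}f(b_l)^2W_l,\qquad\Sigma_3=\sum_{b_l\in I_3}f(1-b_l)^2W_l .$$
Replacing $W_l$ by $\mathbb E[W_l\mid\mathcal G_{l-1}]$ gives sums that are at least $c$, by (15). The differences are martingale sums with $L^2$ norm $O(\sqrt n\,\delta^2)$, which tends to $0$.

Combine this with (18) and Markov's inequality. For large $j$ there is an event in $\mathcal G$, of probability at least $1/2$, on which
$$\Sigma_i\ge c/2,\qquad|\mathbb E[Y_i\mid\mathcal G]|\le C\qquad(i=1,3).$$

Condition on $\mathcal G$ within this event, and centre the $\Delta_l$. The contributions of the three thirds are independent.

- The middle third contributes to each $Y_i$ a term of variance $O(1)$. With probability at least $1/2$, both terms exceed $-C$.
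- Each outer contribution has variance at least $c/2$ and independent summands of size $O(\delta)$. By the Berry–Esseen theorem, for any fixed $R$ it exceeds $R$ with probability at least some $p(R)>0$, once $j$ is large.

Hence $\min(Y_1,Y_3)\ge R-C$ with probability at least $p(R)^2/4$. Choose $R$ large and use (19). ∎

To finish, choose successive finite sets of levels $\mathcal J_1<\mathcal J_2<\cdots$ such that
$$\min\mathcal J_N\ge \max(j_N,1),\qquad(1-p_N)^{|\mathcal J_N|}\le2^{-N},$$
and each chosen level is at least three times the preceding one. Put $a_j=2^{-j/2}/N$ for $j\in\mathcal J_N$, and $a_j=0$ at all other levels. Then $2^{j/2}a_j\to0$, so the law of $\xi$ has compact support in $C^{1/2}$.

Let $\rho_0$ be any $C^{1/2}$ density and $\rho=e^{2\xi}\rho_0$. Let $\rho^{(j)}$ be obtained by keeping only the levels up to $j$. The norms $\|\log\rho^{(j)}\|_{C^{1/2}}$ have a common deterministic bound. So for large $N$, Lemma 5 applies at every $j\in\mathcal J_N$, conditionally on the lower levels.

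With probability at least $1-2^{-N}$, there are therefore $j\in\mathcal J_N$ and $0\le t\le2^j$ with $\nu_{\rho^{(j)}}(t)\le1/N$. Since $\|\rho-\rho^{(j)}\|_\infty\le C2^{-3j/2}$, (14) gives
$$\nu_\rho(t)\le1/N+C2^{-j/2}.$$
By Borel–Cantelli, $\inf_t\nu_\rho(t)=0$ almost surely. So no dissipative boundary condition gives exponential stability, and (B) fails by [TW, Thm. 5.1]. This completes the proof of Theorem A. ∎
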